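\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\da}{\mathtt{DA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\mathbb{P}_t}

\title{The Exact Extent of the Inefficiency of Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a large random market with $n$ students and $n$ single-seat schools, almost every student can do better than under Deferred Acceptance at nobody's expense. We determine how many cannot. With high probability, the improvable students form exactly one strongly connected component of the envy digraph, and the number of unimprovable students is $n/(R-1)$ up to an error of $n^{1/2+o(1)}$, where $R$ is the average rank. This number is asymptotic to $n/\log n$ and has Gumbel fluctuations. The best efficient improvement leaves $(1+o(1))n/\log n$ students in place, whereas the worst leaves $\Theta(n/\sqrt{\log n})$. Finally, we find the size of the giant component for every school capacity and every surplus of seats.
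\end{abstract}

\section{Introduction}

School districts use the student-proposing Deferred Acceptance algorithm (DA) because it respects priorities and gives every student the best placement compatible with them. Respecting priorities has a price, since students may want to trade their DA seats. \citet{ozaz24} show that such trades are available almost everywhere in a random market with $n$ students and $n$ schools. For each fixed $\epsilon>0$, with high probability, a single strongly connected component (SCC) of DA's envy digraph contains $(1-\epsilon)n$ students, and every efficient improvement over DA helps at least that many.

These results give no rate, and they leave two questions open: \emph{exactly how many students are beyond help}, and \emph{how much does the choice of an efficient improvement matter}? We answer both.

Theorem~\ref{thm:main} answers the first question. With high probability the envy digraph has exactly one non-trivial SCC, and it misses
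\[
\frac{n}{R-1}+O\big(\sqrt n\,(\log n)^{C}\big)
\]
students, where $R$ is the realized average rank under DA. The count is therefore asymptotic to $n/\log n$, and we obtain its limit law. The reason is that the number of classmates a student envies is nearly geometric with mean $R-1$. A student is unimprovable essentially when all her chains of envy come to an end, and a branching process with this offspring law dies out with probability $1/(R-1)$.

Theorem~\ref{thm:range} answers the second. Some efficient improvement helps all but $(1+o(1))n/\log n$ students, so nearly all the possible beneficiaries can be helped together even on this finer scale. Another leaves order $n/\sqrt{\log n}$ students where they were, and none leaves a larger order. Efficient improvements are thus equivalent in the share of students they help, but the numbers they fail to help can differ by an unbounded factor.

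We state these two results for balanced one-to-one markets, but the method applies more widely. Theorem~\ref{thm:general} gives the share of improvable students whenever there are enough seats, with no restriction on the capacity of schools or on the number of vacancies. It also covers excess demand when the capacity is small relative to the number of schools. In a one-to-one market, for example, a positive share of students is improvable exactly when more than about $79.7\%$ of the seats are filled.

\section{Related Literature}

We group the closest work under four headings.

\paragraph{Counting improvable students.}
Our starting point is \citet{ozaz24}. They prove that the share of unimprovable students vanishes in balanced markets with a fixed capacity, and they report a rate of about $1/\log n$ on the basis of simulations and the share of first choices. \citet{ozaz26} study the students who envy nobody and those whom nobody envies. They ask whether the number of unimprovable students can be characterized beyond this lower bound, which Theorem~\ref{thm:main} does. That few students obtain their first choice under independent priorities was shown by \citet{anr19}.

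\paragraph{Improvements over DA.}
The best-known efficient improvement is the mechanism of \citet{kesten10}. \citet{ko25} construct instances in which it helps very few of the students who could be helped, and they study the improvement that helps the most. Theorem~\ref{thm:range} measures the corresponding gap in random markets. \citet{ozz26} consider a different statistic and show that efficiency adjustments bring the average rank below DA's logarithmic order.

\paragraph{Random matching markets.}
The link between DA and coupon collecting is due to \citet{wilson72} and \citet{knuth76}, and polylogarithmic bounds on the worst rank go back to \citet{pittel92}. Our comparison with independent lists builds on the integral formula for the probability that a matching is stable \citep{knuth76,pittel89}, which \citet{abz23} use to describe rank distributions. Poisson numbers of applicants also underlie the model of \citet{arnosti22}, and \citet{akl17} analyze the effect of imbalance on ranks.

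\paragraph{Random digraphs and assignments.}
In classical random digraphs, the share of the giant SCC is the product of a forward and a backward survival probability \citep{karp90,cf04}. Our formula has this form, but those theorems do not cover a digraph produced by DA. We borrow a depth-first search argument from \citet{ks13}, and the idea of bounding dual prices by expansion from the random assignment literature \citep{fs07}.

\section{Model}

A school choice problem $P$ has a set $I$ of $n$ students and a set $S$ of $m$ schools, each with $q$ seats. Students rank the schools strictly and prefer any school to none. Schools have strict priorities. A student \emph{desires} a school if she prefers it to her assignment. A matching is \emph{stable} if every desired school is full and ranks all its students above everyone who desires it.

In DA, an unassigned student applies to the best school that has not yet rejected her, and that school holds its best $q$ applicants so far and rejects any other. This is repeated for as long as possible. The outcome $\mu=\da(P)$ does not depend on the order of applications and is the student-optimal stable matching \citep{gs62,mw71}.

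The \emph{list} $\ell_i$ of an assigned student $i$ is the sequence of schools that she desires at $\mu$, in order of preference. Its length is $d_i$. When $n\le qm$ everybody is assigned, the number of applications is $T=\sum_i(d_i+1)$, and the average rank is $R=T/n$. Let $\mathcal M(P)$ be the set of Pareto-efficient matchings that every student weakly prefers to $\mu$.

\begin{definition}
A student is \emph{unimprovable} if every matching in $\mathcal M(P)$ gives her the same assignment as $\mu$. The set of these students is $U(P)$.
\end{definition}

\subsection{Cycles and Saturated Sets}

The \emph{envy digraph} has the assigned students as nodes, with an edge $i\to j$ when $\mu_j$ appears in $\ell_i$. An SCC is \emph{non-trivial} if it contains a cycle.

\begin{proposition}[\citealp{dgy19}; see also \citealp{ozaz24}]\label{prop:cycle}
A student is improvable if and only if she lies on a cycle of the envy digraph.
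\end{proposition}

For a student $v$, let $Y(v)$ be the set of students that $v$ reaches by a directed path, including herself. Let $X(v)$ be the set of students who do not reach $v$. The SCC of $v$ is $Y(v)\setminus X(v)$.

\begin{definition}
A set $X$ of students is \emph{saturated} if each student belongs to $X$ exactly when all her out-neighbors do.
\end{definition}

If $v$ lies on a cycle, then $X(v)$ is saturated. Intersections of saturated sets are saturated. The set $W$ of students who reach no cycle is saturated, and by induction on the length of the longest outgoing path it is contained in every saturated set.

\section{Counting (Un)Improvable Students}

In a \emph{random problem}, all preferences and priorities are independent and uniform. We write $P_n$ for the case $m=n$, $q=1$. An event holds \emph{with high probability} if its probability tends to one as $m\to\infty$. Logarithms are natural.

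\begin{theorem}\label{thm:main}
There is a constant $C$ such that, with high probability, the envy digraph of $P_n$ has exactly one non-trivial SCC and
\[
\Big|\,|U(P_n)|-\frac{n}{R-1}\Big|\le\sqrt n\,(\log n)^C .
\]
Moreover, for every real $x$,
\[
\Pr\Big(\frac{n}{|U(P_n)|}-\log n+1\le x\Big)\longrightarrow\exp(-e^{-x}).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

We first show that, up to a factor $\exp((\log m)^{O(1)})$ in probabilities, the lists may be treated as independent. With independent lists, the size of every saturated set and of every set $Y(v)$ nearly solves a scalar equation. This locates the giant component. A separate counting argument then excludes all other cycles.

The first steps are no harder in many-to-one markets, so we carry them out under the assumption
\begin{equation}\label{eq:range}
m/\log m\le n\le qm,\qquad q\le\log^2m .
\end{equation}
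We write $x\approx x'$ when $|x-x'|\le m^{-1/2}(\log m)^C$ for a constant $C$, which may change from line to line.

For $t>0$, let $N$ be Poisson with mean $t$, let $K=(N-q)_+$, and put
\[
a=\E\min(N,q),\qquad \lambda=\frac{\E K}{a}=\frac ta-1,\qquad g(x)=\frac qa\,\E\big[1-(1-x)^K\big].
\]
Since $a$ is concave in $t$, the quantity $\lambda$ increases with $t$. The function $g$ is increasing and strictly concave on $[0,1]$, with $g(0)=0$, $g'(0)=q\lambda$ and $g(1)<1$. If $q\lambda\le1$, set $\zeta=1$ and $\theta=0$. Otherwise let $\zeta,\theta\in(0,1)$ be the unique solutions of
\begin{equation}\label{eq:roots}
\lambda(\zeta+\zeta^2+\dots+\zeta^q)=1,\qquad \theta=g(\theta).
\end{equation}
In both cases $1-\zeta=\lambda\zeta(1-\zeta^q)\le\lambda$.

\paragraph{Bounding the Lists.}
We generate priorities from independent uniform scores in $[0,1]$, where lower is better. The \emph{cutoff} $y_s$ is the worst score admitted by $s$ if $s$ is full at $\mu$, and is $1$ otherwise. Put
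\[
p=\frac1m\sum_sy_s,\qquad w_s=\frac{1-y_s}{m},\qquad w(B)=\sum_{s\in B}w_s ,
\]
so that $p+w(S)=1$.

We also use the amnesiac form of DA \citep{wilson72,knuth76}, in which students draw schools uniformly with replacement and discard repeats. A repeated draw always goes to a full school. Hence, if school $s$ has been drawn $N_s$ times, then $\sum_s\min(N_s,q)$ seats are occupied. The total number of draws $T^*\ge T$ is the first time at which this sum reaches $n$.

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:range} and let $\Delta=\log^4m$. With high probability,
\[
T^*\le2m\log^2m,\qquad \max_id_i\le\Delta,\qquad p\ge\log^{-3}m,\qquad T^*-T\le\log^7m .
\]
\end{lemma}

\begin{proof}
Let $L=\lceil3\log^2m\rceil$. By Chernoff's bound, with high probability each school occurs between $\log^2m$ and $L$ times in the first $2m\log^2m$ draws. Then DA has ended, and no school has more than $L$ applicants.

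Give each school an infinite sequence of scores, handed to its applicants in order of arrival. Call an application \emph{lucky} if it receives the best of the school's first $L$ scores. On the event above, a lucky application is never rejected. When student $i$ becomes the $j$th applicant to a school, with $j\le L$, the past depends on that school's scores only through the relative order of the first $j-1$. So her application is lucky with conditional probability $1/L$, whatever her luck at other schools. Thus $d_i>\Delta$ occurs together with the event above with probability at most $(1-1/L)^\Delta=o(1/n)$.

On the same event, $y_s$ is at least the minimum of the first $L$ scores of $s$. These minima are independent, with mean $1/(L+1)$ and variance at most $(L+1)^{-2}$. Chebyshev's inequality gives the bound on $p$. Finally, a student with at most $\Delta$ rejections draws a repeat with probability at most $\Delta/m$. The expected number of such repeats in $2m\log^2m$ draws is at most $2\log^6m$, and Markov's inequality gives the last bound.
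\end{proof}

\paragraph{Making the Lists Independent.}
For $t>0$, define a law $\Pt$ on triples $(\mu,y,\ell)$ as follows.
\begin{enumerate}
\item Each school has an independent Poisson process of rate $t$ on $[0,1]$. Its enrollment $n_s$ is the number of points, capped at $q$. Its cutoff $y_s$ is the $q$th point, or $1$ if there are fewer than $q$ points.
\item If $\sum_sn_s\ne n$, the experiment \emph{fails}. Otherwise $\mu$ is uniform among the assignments with these enrollments.
\item Each student independently builds a list. At each step she stops with probability $p$ and appends school $s$ with probability $w_s$.
\end{enumerate}
Failed outcomes belong to none of the events considered below. Lists may contain repeats or the student's own school, and we define the envy digraph by the same rule as before. Only full schools are listed. Given $\mu$ and $y$, for each set $B$ of schools,
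\begin{equation}\label{eq:list}
\Pt(\ell_i\subseteq B)=\frac{p}{1-w(B)},\qquad \Pt(\ell_i\text{ avoids }B)=\frac{p}{p+w(B)} .
\end{equation}
In the actual market we add an auxiliary variable $\tau$ which, given the market, is Gamma with shape $n$ and rate $mp$.

\begin{lemma}\label{lem:transfer}
Assume \eqref{eq:range}. Let $F_t$ be events concerning $(\mu,y,\ell)$, jointly measurable in $t$, such that
\[
\Pt\big(F_t,\ \max_id_i\le\Delta\big)\le\exp(-\log^7m)\qquad\text{for all }t\in[\log^{-2}m,\log^6m].
\]
Then $F_\tau$ has probability $o(1)$ in the actual market.
\end{lemma}

\begin{proof}
Write $(m)_k=m(m-1)\cdots(m-k+1)$. Three conditions are necessary for $(\mu,y,\ell)$ to be the actual outcome. Each student's preferences begin with $(\ell_i,\mu_i)$. The worst of the $q$ admitted scores at each full school $s$ is $y_s$. Every student who lists $s$ has a score above $y_s$ there. So the density of $(\mu,y,\ell,\tau)$ at $\tau=t$ is at most
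\begin{equation}\label{eq:density}
\prod_i\frac{\prod_{s\in\ell_i}(1-y_s)}{(m)_{d_i+1}}\cdot\prod_{s\text{ full}}qy_s^{q-1}\cdot\frac{(mp)^nt^{n-1}e^{-tmp}}{(n-1)!}.
\end{equation}
Under $\Pt$, a school that is not full contributes $t^{n_s}e^{-ty_s}/n_s!$ to the density, and a full one contributes $t^qe^{-ty_s}qy_s^{q-1}/q!$. The assignment contributes $\prod_sn_s!/n!$. Thus $(\mu,y,\ell)$ has density
\[
\frac{t^ne^{-tmp}}{n!}\cdot\prod_{s\text{ full}}qy_s^{q-1}\cdot\prod_i\Big(p\prod_{s\in\ell_i}\frac{1-y_s}{m}\Big).
\]
On the event of Lemma~\ref{lem:apriori}, the ratio of \eqref{eq:density} to this density is
\[
\frac nt\prod_i\frac{m^{d_i+1}}{(m)_{d_i+1}}\le\frac nt\exp\Big(\sum_i\frac{d_i(d_i+1)}m\Big)\le\frac nt\exp(2\log^6m).
\]
With high probability $\tau$ is within a factor $2$ of $n/(mp)$, and so lies in the stated interval. Integrating over that interval proves the lemma.
\end{proof}

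We say that a property holds \emph{with overwhelming probability} (w.o.p.) if, uniformly over this interval of $t$, there is $\Pt$-probability $\exp(-\Omega(\log^8m))$ that the experiment succeeds, all lists have length at most $\Delta$, and the property is false. This notion survives polynomial union bounds. By Lemma~\ref{lem:transfer}, any such property holds with high probability in the actual market, with $t=\tau$.

\begin{lemma}\label{lem:param}
W.o.p., $n/m\approx a$, $p\approx a/t=1/(1+\lambda)$ and $T/m\approx t$. Suppose also that the lists are inspected one at a time by a given adaptive rule, and let $D(k)$ count the distinct schools in the first $k$ of them. Then w.o.p. $qD(k)/n\approx g(k/n)$ for all $k\le n$.
\end{lemma}

\begin{proof}
In step 1 we have $\E n_s=a$, and $\E y_s=a/t$ by optional stopping. Given $y_s$, the number of points after $y_s$ is Poisson with mean $t(1-y_s)$, and unconditionally it has the law of $K$. Hoeffding's inequality therefore gives $n/m\approx a$, $p\approx a/t$ and
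\begin{equation}\label{eq:laplace}
\frac1m\sum_s\big(1-e^{-tx(1-y_s)}\big)\approx\E\big[1-(1-x)^K\big].
\end{equation}
The last estimate is uniform in $x\in[0,1]$, by a union bound over a grid. In particular $1/a$, $1/p$ and $\lambda$ are at most powers of $\log m$, and $n/(pm)\approx t$.

Condition on such $\mu$ and $y$. The inspected lists can be read from one i.i.d.\ stream of symbols, each equal to ``stop'' with probability $p$ and to $s$ with probability $w_s$. By Hoeffding's inequality for the number of stops, the first $k$ lists use $j$ symbols, where $j/m\approx k/(pm)\approx tk/n$. Taking $k=n$ gives $T/m\approx t$. By the bounded differences inequality, simultaneously for all $j\le2n/p$, the number of distinct schools among the first $j$ symbols, divided by $m$, is
\[
\approx\frac1m\sum_s\big(1-(1-w_s)^j\big)\approx\frac1m\sum_s\big(1-e^{-(j/m)(1-y_s)}\big).
\]
Now apply \eqref{eq:laplace} and multiply by $qm/n\approx q/a$.
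\end{proof}

\paragraph{Equations for Saturated and Reachable Sets.}

\begin{lemma}\label{lem:equations}
The following statements hold w.o.p.
\begin{enumerate}
\item[(a)] If $X$ is saturated and $z=|X|/n$, then $(1-z)\big(\lambda(z+\dots+z^q)-1\big)\approx0$.
\item[(b)] For every student $v$, the share $x=|Y(v)|/n$ satisfies $x\approx g(x)$.
\item[(c)] If $v$ lies on a cycle, $x=|Y(v)|/n$ and $z=|X(v)|/n$, then her SCC contains a share $\approx x(1-z)$ of the students.
\item[(d)] Some directed path has at least $\big(\max_x(g(x)-x)-\varepsilon\big)n/(q\Delta)$ nodes, where $\varepsilon\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\mu$ and $y$ as in Lemma~\ref{lem:param}.

(a) Let $\sigma(X)$ be the set of full schools whose students all belong to $X$, and let $f(X)=p/(1-w(\sigma(X)))$. All out-neighbors of $i$ lie in $X$ exactly when $\ell_i\subseteq\sigma(X)$. By \eqref{eq:list}, a given set $X$ is saturated with probability $f(X)^{|X|}(1-f(X))^{n-|X|}$. If $f(X)\in[(j-1)/n,j/n]$ and $\alpha_j=j/(n+1)$, this is at most
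\begin{equation}\label{eq:grid}
(1+1/n)^n\,\alpha_j^{|X|}(1-\alpha_j)^{n-|X|}.
\end{equation}
Up to a factor of at most $e$, this is the probability of obtaining $X$ by selecting each student independently with probability $\alpha_j$. By Hoeffding's inequality, such a random set satisfies
\[
|X|/n\approx\alpha_j,\qquad w(\sigma(X))\approx(1-p)\alpha_j^q,
\]
except with probability $\exp(-\log^8m)$. Sum \eqref{eq:grid} over $j=1,\dots,n$ and over the exceptional sets. It follows that w.o.p.\ every saturated $X$ satisfies
\begin{equation}\label{eq:fz}
z\approx f(X)\approx\frac{p}{1-(1-p)z^q}.
\end{equation}
Since $(1-p)/p\approx\lambda$, this gives $z+\lambda z(1-z^q)\approx1$, which is (a).

(b) Inspect the lists in the order of a breadth-first search from $v$. When the search has exhausted $Y(v)$, that set consists of $v$ and the students of the $D(|Y(v)|)$ listed schools. All these schools are full, so $|Y(v)|-qD(|Y(v)|)\in\{0,1\}$. Apply Lemma~\ref{lem:param} and a union bound over $v$.

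(c) Fix $v$, and condition on $Y=Y(v)$ and on the lists of its members. This determines $X'=X(v)\cap Y$ and leaves the other lists independent, with their original law. If $X(v)\setminus Y=Z$, then each $i\notin Y$ belongs to $Z$ exactly when $\ell_i\subseteq\sigma(X'\cup Z)$. For a given $Z$ this has probability $f^{|Z|}(1-f)^{n-|Y|-|Z|}$, where $f=f(X'\cup Z)$. The argument around \eqref{eq:grid}, applied to subsets of $I\setminus Y$, shows that w.o.p.
\[
|X(v)\setminus Y|/n\approx f(X(v))\,(1-x).
\]
If $v$ lies on a cycle, then $X(v)$ is saturated and $f(X(v))\approx z$ by \eqref{eq:fz}. Hence $|Y\setminus X(v)|/n\approx x-z+z(1-x)=x(1-z)$.

(d) Run a depth-first search of the whole digraph, inspecting each list when its owner is first visited. Just after the $k$th inspection, at least $qD(k)-k$ unvisited students are out-neighbors of visited ones. A student who has left the stack has no unvisited out-neighbor, and every student has at most $q\Delta$ out-neighbors. So the stack, which is a directed path, has at least $(qD(k)-k)/(q\Delta)$ nodes. Choose the best $k$ and apply Lemma~\ref{lem:param}.
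\end{proof}

The derivatives of $\lambda$ and $g(x)$ with respect to $t$ are bounded by a power of $\log m$ in the range considered, and $T/m\approx\tau$. Therefore \emph{the statements of Lemma~\ref{lem:equations} hold with high probability in the actual market, with $t=T/m$.}

\paragraph{Locating the Giant Component.}

\begin{lemma}\label{lem:gap}
For each $\eta\in(0,1)$ there is $c>0$ such that, for all $q$ and $t$ with $1-\zeta\ge\eta$, we have $\max_x(g(x)-x)\ge c$. In that case $\theta\ge c$, and $|g(x)-x|\ge c\min(x,|x-\theta|)$ on $[0,1]$.
\end{lemma}

\begin{proof}
The hypothesis gives $\lambda\ge\eta$ and $q\lambda\ge1/\zeta\ge1/(1-\eta)$. Suppose that the maximum tends to zero along a sequence of pairs $(q,t)$, and pass to a subsequence. If $q$ is constant and $t$ has a finite limit, that limit is positive and the limiting $g$ has slope greater than one at zero, a contradiction. Otherwise, either $q$ is constant and $t\to\infty$, or $q\to\infty$. In the last case $t\ge(1+\eta/2)q$ eventually, because $\lambda$ increases in $t$ and tends to $\eta/2$ at $t=(1+\eta/2)q$. Either way $K\to\infty$ in probability, so $g(1/2)\ge\E[1-2^{-K}]\to1$, again a contradiction. The remaining claims follow because $g(x)-x$ is concave and vanishes at $0$ and $\theta$.
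\end{proof}

\begin{proposition}\label{prop:giant}
Assume \eqref{eq:range}, fix $\eta\in(0,1)$, and evaluate $\zeta$ and $\theta$ at $t=T/m$. The following holds with high probability.
\begin{enumerate}
\item[(a)] If $1-\zeta\le\eta$, at most $2\eta n$ students are improvable.
\item[(b)] If $1-\zeta>\eta$, there is an SCC $\Gamma$ with $|\Gamma|/n\approx\theta(1-\zeta)$. It reaches a share $\approx\theta$ of the students, and the share who are improvable but outside $\Gamma$ is $\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon\approx0$ bound all the errors in Lemma~\ref{lem:equations}. Since $(z+\dots+z^q)/z$ is nondecreasing, $|\lambda(z+\dots+z^q)-1|\ge|z-\zeta|$ on $[0,1]$. Thus the share $z$ of any saturated set satisfies
\begin{equation}\label{eq:two}
(1-z)\,|z-\zeta|\le\varepsilon .
\end{equation}
In particular $|W|/n\ge\zeta-\sqrt\varepsilon$. No student in $W$ is improvable, which proves (a).

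In case (b), inequality \eqref{eq:two} makes every saturated set either \emph{small}, with $z\approx\zeta$, or \emph{large}, with $z\approx1$. By Lemmas~\ref{lem:equations}(b) and~\ref{lem:gap}, every $v$ has either $|Y(v)|\le\varepsilon n/c$ or $|Y(v)|/n\approx\theta\ge c$. Let $X_0$ be the set of students of the first kind.

The set $X_0$ is saturated. Out-neighbors of its members clearly belong to it. Conversely, if all out-neighbors of $v$ belong to it, then $|Y(v)|\le1+q\Delta\varepsilon n/c=o(n)$, so $v\in X_0$. By Lemma~\ref{lem:equations}(d), some path has at least $n/\log^7m$ nodes, and its first half lies outside $X_0$. Hence $X_0$ is not large. It is therefore small, and so is $W\subseteq X_0$.

List the non-trivial SCCs outside $X_0$ as $\Gamma_1,\dots,\Gamma_r$, so that none reaches a later one. Let $X_j$ be the saturated set of students who reach none of $\Gamma_{j+1},\dots,\Gamma_r$. For $j=0$ this agrees with the earlier definition, since every student outside $X_0$ has an out-neighbor outside $X_0$ and so reaches a cycle there. As $X_r=I$, there is an index $j$ such that $X_{j-1}$ is small and $X_j$ is large.

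Put $\Gamma=\Gamma_j$ and take $v\in\Gamma$. Everyone in $X_j\setminus X_{j-1}$ reaches $v$, so the saturated set $X(v)$ is small. Also $|Y(v)|/n\approx\theta$, because $v\notin X_0$. Lemma~\ref{lem:equations}(c) now gives the size of $\Gamma$. Any other student on a cycle lies in $X_{j-1}\setminus W$ or in $I\setminus X_j$, and both sets have share $\approx0$.
\end{proof}

\paragraph{Excluding Other Cycles.}
We now specialize to $P_n$. We use the following theorem of \citet{ee08}. A stable matching is student-optimal if and only if it has no \emph{stable improvement cycle}, that is, no envy cycle in which each student has the highest priority among those who desire the next school. Write $\Pr(\mu,\ell)$ for the actual probability that DA returns $\mu$ with lists $\ell$.

\begin{lemma}\label{lem:surgery}
Suppose that the lists $\ell$ have length at most $n/2$, and that a set $A$ of students has no edge leaving it or no edge entering it. Obtain $\ell'$ by deleting the $b$ edges inside $A$. Then $\Pr(\mu,\ell)\le(2/n)^b\Pr(\mu,\ell')$.
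\end{lemma}

\begin{proof}
The probability $\Pr(\mu,\ell)$ equals $\prod_i1/(n)_{d_i+1}$ times the probability that the priorities make $\mu$ stable and free of stable improvement cycles, given the lists $\ell$. Priorities that do this for $\ell$ also do it for $\ell'$. Indeed, deleting desires preserves stability. Any cycle for $\ell'$ avoids $A$, and the schools of students outside $A$ are desired by the same students as before. Finally, each deletion multiplies the product by at least $n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $T^*$ is the coupon collector's time, so $\Pr(T^*/n-\log n\le x)\to\exp(-e^{-x})$ \citep{er61}. By Lemma~\ref{lem:apriori}, the same limit holds for $R-\log n$. In particular $|R-\log n|\le\log\log n$ with high probability. At $t=R$ we then have
\[
\lambda=\frac{R}{1-e^{-R}}-1\approx R-1,\qquad \zeta=\frac1\lambda .
\]
Also $1-g(1/2)=\E[2^{1-N}\mid N\ge1]\le3e^{-R/2}\approx0$. Hence $\theta\ge1/2$, and so $\theta=g(\theta)\ge g(1/2)\approx1$. Propositions~\ref{prop:cycle} and~\ref{prop:giant} give $|U(P_n)|/n\approx1/(R-1)$. Therefore $n/|U(P_n)|\approx R-1$, and the limit law follows.

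It remains to prove uniqueness. We may assume that all lists have length at most $\Delta$, that $|\Gamma|\ge n-2n/\log n$, and that $\Gamma$ reaches all but $n^{2/3}$ students. Suppose that $v\notin\Gamma$ lies on a cycle. There are two cases.
\begin{itemize}
\item If $v$ does not reach $\Gamma$, take $A=Y(v)$. After the deletion in Lemma~\ref{lem:surgery}, the members of $A$ have no out-edges. All students with no out-edges lie outside $\Gamma$, so there are at most $h=2n/\log n$ of them. Put $\beta=1$.
\item Otherwise $\Gamma$ does not reach $v$, and we take $A=I\setminus X(v)$. After the deletion, the members of $A$ have no in-edges. No student without in-edges was reached by $\Gamma$, so there are at most $h=n^{2/3}$ of them. Put $\beta=\Delta$.
\end{itemize}
In either case $k=|A|$ satisfies $2\le k\le h$, and $A$ contains $b\ge k$ edges.

Given $(\mu,\ell')$, we can recover $\ell$ from a breadth-first search of $A$ that starts at $v$, following edges forward in the first case and backward in the second. We record the students in order of discovery (at most $h^k$ choices), the number of edges scanned at each (at most $2^{b+k}\le4^b$), and which edges discover a new student (at most $2^b$). We also record the endpoints of the other $b-k+1$ edges (at most $k^{b-k+1}$) and the positions of the edges in their lists (at most $\beta^b$). In the first case these positions are given by the order of scanning. Summing Lemma~\ref{lem:surgery} over $(\mu,\ell')$, each case has probability at most
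\[
\sum_{k=2}^{\lfloor h\rfloor}\sum_{b\ge k}h^kk^{b-k+1}\Big(\frac{16\beta}{n}\Big)^b=O\Big(\frac{\beta^2h^2}{n^2}\Big)=o(1).\qedhere
\]
\end{proof}

\subsection{Differences among Mechanisms that Dominate DA}

Theorem~\ref{thm:main} counts the students whom no mechanism can help. We next count those whom a particular efficient improvement does not help. Let $u_{\min}$ and $u_{\max}$ be the least and the greatest number of students who keep their DA school under a matching in $\mathcal M(P_n)$.

\begin{theorem}\label{thm:range}
There is a constant $c>0$ such that, with high probability,
\[
u_{\min}=(1+o(1))\frac{n}{\log n}
\qquad\text{and}\qquad
c\,\frac{n}{\sqrt{\log n}}\le u_{\max}\le40\,\frac{n}{\sqrt{\log n}} .
\]
\end{theorem}

\begin{proof}
Identify each student with her DA school. Since $\tau\approx R$, it suffices to establish w.o.p.\ properties of the lists for $t\in[0.9\log n,1.1\log n]$. For such $t$, w.o.p.\ we have $1/(2\log n)\le p\le2/\log n$, and at most $2ne^{-t/2}\le2n^{0.55}$ cutoffs exceed $1/2$. We condition on such cutoffs. Then $w_s\le1/n$ for all $s$, and
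\begin{equation}\label{eq:weights}
w(B)\ge|B|/(3n)\qquad\text{whenever }|B|\ge n^{0.6}.
\end{equation}
We use linear programming duality twice, in the following form. For any minimum-cost assignment there are prices $\pi_s$ such that each student's school minimizes cost plus price among the schools allowed to her.

\paragraph{The Best Improvement.}
Let $Z$ be the set of students with empty lists. W.o.p.\ $|Z|/n\approx p$, so in the actual market $|Z|=(1+o(1))n/\log n$ with high probability. Clearly $u_{\min}\ge|Z|$. For the upper bound we show that two properties hold w.o.p.
\begin{enumerate}
\item[(P1)] No set $B$ with $n/\log^2n\le|B|\le n/2$ is avoided by the lists of $n-|B|$ students.
\item[(P2)] Let $F$ and $M$ be disjoint sets of students with nonempty lists. Let $B=Z\cup F'\cup H'$, where $F'\subseteq F$, $|H'|=|M|$ and $|B|\le2n/3$. If all lists of $F\cup M$ lie in $B$, then $|F|\le40pn/\log\log n$.
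\end{enumerate}
By \eqref{eq:list} and \eqref{eq:weights}, (P1) fails for $|B|=xn$ with probability at most
\[
\binom n{xn}^2\Big(1+\frac{x\log n}6\Big)^{-n/2}\le\exp\Big(2xn\log\frac ex-\frac n2\log\Big(1+\frac{x\log n}6\Big)\Big).
\]
The ratio of the second term in the exponent to the first tends to infinity, uniformly for $\log^{-2}n\le x\le1/2$. This proves (P1).

For (P2), condition on $Z$ with $|Z|\le2pn$. By \eqref{eq:list}, a list conditioned to be nonempty lies in $B$ with probability at most $4p|B|/n$. Write $|F|=k=\kappa pn$, $|M|=j=\kappa'pn$ and $\xi=2+\kappa+\kappa'$. The expected number of configurations is at most
\[
2^k\binom nk\binom nj^2(4p^2\xi)^{k+j}\le\Big(\frac{8ep\xi}{\kappa}\Big)^k\Big(\frac{4e^2\xi}{\kappa'^2}\Big)^j ,
\]
where the last factor is $1$ if $j=0$. We have $\kappa\log(\xi/\kappa)\le2+\kappa'$ and $\kappa'\log(\xi/\kappa')\le2+\kappa$. So the logarithm of this bound, divided by $pn$, is at most
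\[
\kappa\log(8e^2p)+4+\kappa'\log(4e^3/\kappa')\le\kappa\log(8e^2p)+4+4e^2 .
\]
For large $n$ this is below $-1$ whenever $\kappa\ge40/\log\log n$. Summing over $k$ and $j$ proves (P2).

Now, in the actual market, allow each student to take a listed school at cost $0$ or her own school at cost $1$. Let $\nu$ be a minimum-cost assignment, with prices $\pi$. Every $s\in\ell_i$ satisfies $\pi_s\ge\pi_{\nu(i)}$, and $\pi_s\ge\pi_i+1$ if $\nu(i)=i$. Choose $h$ so that $H=\{s:\pi_s\ge h\}$ has at most $n/2$ schools while $H^+=\{s:\pi_s\ge h-1\}$ has more than $n/2$. The students whom $\nu$ places in $H^+$ list only schools in $H^+$. By (P1), fewer than $n/\log^2n$ schools lie outside $H^+$.

Let $F$ be the set of students in $H^+\setminus Z$ who stay in place, and let $M$ be the set of students who move to a school in $H$. All their lists lie in $H$, and $Z\cup H=Z\cup(F\cap H)\cup\nu(M)$. By (P2), $|F|=o(n/\log n)$. So $\nu$ leaves $|Z|+o(n/\log n)$ students in place. An efficient matching that weakly dominates $\nu$ leaves no more.

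\paragraph{The Worst Improvement: Upper Bound.}
The students who stay in place under an efficient matching induce an acyclic subgraph, since otherwise they could trade. Suppose that some acyclic set has more than $40n/\sqrt{\log n}$ students. Let $b=\lceil n^{0.6}\rceil$, and take a subset of size $k=2^Jb\ge20n/\sqrt{\log n}$ for an integer $J$. Using a topological order, split it into blocks $B_0,\dots,B_J$, with $|B_0|=b$ and $|B_j|=k_j=2^{j-1}b$ for $j\ge1$, so that no block has an edge to an earlier one.

The blocks before $B_j$ contain $k_j$ students in total. By \eqref{eq:list} and \eqref{eq:weights}, the expected number of such sequences of blocks is at most
\[
n^b\prod_{j=1}^J\Big(\frac{en}{k_j}\cdot\frac{3pn}{k_j}\Big)^{k_j}\le n^b\,16^k\Big(\frac{3epn^2}{k^2}\Big)^{k-b}.
\]
Here we used $\sum_{j\ge1}k_j\log(k/k_j)\le2k\log2$. Since $16\cdot6e/400<1$, the bound is $e^{-\Omega(k)}$.

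\paragraph{The Worst Improvement: Lower Bound.}
We construct an improvement under which many students keep a school that nobody desires. Let $r=\lceil\sqrt{\log n}\rceil$, $A=\{i:d_i<r\}$ and $V=I\setminus A$. Put $\alpha=1-(1-p)^r=\Theta(1/\sqrt{\log n})$. W.o.p.\ $\alpha n/2\le|A|\le2\alpha n$.

Call a permutation $\nu$ of $V$ \emph{admissible} if each $\nu(i)$ occurs in the sequence $(\ell_i,i)$. Its cost for $i$ is the position of the first such occurrence. The identity is admissible.

\medskip\noindent\emph{Step 1: w.o.p.\ some admissible permutation has total cost at most $C_1n$, for a constant $C_1$.}

Put $\delta=10^{-3}$, $k_0=\lceil n/\log^5n\rceil$ and $j(k)=\lceil300\log(n/k)\rceil$. Let $B$ be a set of $k\in[k_0,\delta n]$ schools, so that $j=j(k)\le r$ and $jk\le3n$. A given student belongs to $V$ and has a school of $B$ among her first $j$ entries with probability at least $\frac12(1-e^{-jk/(3n)})\ge jk/(12n)$. By Chernoff's bound, fewer than $2k$ students do so with probability at most $e^{-jk/96}\le(k/n)^{3k}$. There are at most $(n/k)^{2k}$ sets $B$. So w.o.p.\ at least $2k$ students do so for every such $B$.

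Next, let $J_i(B)$ be the position of the first entry of $\ell_i$ in $B$, or $d_i+1$ if there is none. If $|B|\ge\delta n/2$, these are independent geometric variables with success probability at least $\delta/6$. For a large constant $C_0$, their sum exceeds $C_0n$ with probability at most $3^{-n}$. So w.o.p.\ $\sum_iJ_i(B)\le C_0n$ for all such $B$.

Take an admissible $\nu$ of minimum cost, and let $\pi_{(k)}$ be the $k$th lowest price in $V$. Apply the first property to the $k$ cheapest schools. It yields $2k$ students whose schools have price at most $\pi_{(k)}+j(k)$. Hence
\[
\pi_{(2k)}\le\pi_{(k)}+j(k)\qquad(k_0\le k\le\delta n).
\]
Let $k_h=2^hk_0$, let $k_*$ be the term of this sequence in $(\delta n/2,\delta n]$, and let $B$ consist of the $k_*$ cheapest schools. The cost of student $i$ is at most $J_i(B)+(\pi_{(k_*)}-\pi_{\nu(i)})_+$. If the price of $\nu(i)$ has rank in $(k_h,k_{h+1}]$, with $k_h<k_*$, the second term is $O(\log^2(n/k_h))$. The students at the $k_0$ cheapest schools cost at most $\Delta+1$ each. The total is therefore at most
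\[
C_0n+O\Big(\sum_{h:\,k_h<k_*}k_h\log^2(n/k_h)\Big)+k_0(\Delta+1)=O(n).
\]

\medskip\noindent\emph{Step 2: few entries in $A$ precede the new assignments.}

Delete all entries belonging to $A$ from the lists of $V$. Let $\nu^*$ be the admissible permutation of minimum cost for these reduced lists, with ties broken by a fixed rule. Its reduced cost is at most $C_1n$ w.o.p. Let $\Lambda$ count the deleted entries that precede $\nu^*(i)$ in $(\ell_i,i)$, summed over $i\in V$.

To bound $\Lambda$, fix a set $A^\circ$ of at most $2\alpha n$ students and make the same construction with $A^\circ$ in place of $A$, without conditioning on any list lengths. Before each element of a reduced sequence, including the final element $i$, there is a run of deleted entries. The lengths of these runs are i.i.d.\ and independent of the reduced lists. Each is at least $j$ with probability $w(A^\circ)^j$. As $w(A^\circ)\le2\alpha$, we have $\E e^{\text{length}}\le e^{4\alpha}$.

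If the reduced cost is at most $C_1n$, then $\Lambda$ is a sum of at most $C_1n$ of these lengths. So the probability that the reduced cost is at most $C_1n$ and $\Lambda>(4C_1+2)\alpha n$ is at most $e^{-2\alpha n}$. The event $A=A^\circ$ also requires every list in $A^\circ$ to be shorter than $r$. That requirement is independent of the other lists and has probability $\alpha^{|A^\circ|}$. Summing over $A^\circ$ gives at most $(1+\alpha)^ne^{-2\alpha n}\le e^{-\alpha n}$. Thus $\Lambda=O(|A|)$ w.o.p.

The lists of the students in $A$ have at most $r|A|$ entries. Given all list lengths, each entry lies in $A$ independently with probability $O(\alpha)=O(1/r)$, so w.o.p.\ $O(|A|)$ of them do. Call these entries, together with those counted by $\Lambda$, \emph{active}. W.o.p.\ there are at most $C_2|A|$ active entries, for a constant $C_2$.

\medskip\noindent\emph{Step 3: many schools in $A$ are not desired.}

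Condition on all list lengths, on the positions of the entries that lie in $A$, and on the values of all other entries. This determines $A$, $\nu^*$ and the active positions. The active entries remain independent, and by \eqref{eq:weights} each equals a given school of $A$ with probability at most $3/|A|$. So each school of $A$ is missed by all of them with probability at least $e^{-4C_2}$. By the bounded differences inequality, w.o.p.\ at least $e^{-4C_2}|A|/2$ schools of $A$ are missed.

Return to the actual market, and extend $\nu^*$ by the identity on $A$. This matching weakly dominates $\mu$, and under it nobody desires a missed school. Take an efficient matching that weakly dominates it. Every school is filled, and only its current holder would accept a missed school. Hence $\Omega(n/\sqrt{\log n})$ students keep their DA school.
\end{proof}

The upper bound applies to every acyclic set. It therefore also shows that every maximal cycle packing, in the sense of \citet{ozaz24}, covers all but $40n/\sqrt{\log n}$ students.

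\subsection{Extensions}

Let $\Psi_q(t)=\theta(1-\zeta)$, with $\zeta$ and $\theta$ as in \eqref{eq:roots}. The next result is proved in the Appendix.

\begin{theorem}\label{thm:general}
Let $m\to\infty$, with $n$ and $q$ depending arbitrarily on $m$. With high probability, the number of improvable students and the size of the largest non-trivial SCC (zero if there is none) are both equal to
\begin{enumerate}
\item[(a)] $\big(\Psi_q(T/m)+o(1)\big)n$, if $n\le qm$;
\item[(b)] $(1-o(1))qm$, if $n>qm$ and $q=o(m)$.
\end{enumerate}
\end{theorem}

Two special cases show how the conclusion of \citet{ozaz24} depends on the shape of the market.
\begin{enumerate}
\item \emph{Vacant seats.} Let $q$ be fixed and $n/(qm)\to\rho\in(0,1)$. By Lemma~\ref{lem:param}, $T/m$ converges in probability to the solution $t_\rho$ of $\E\min(N,q)=q\rho$. The improvable share converges to $\Psi_q(t_\rho)$, which is positive exactly when $t_\rho>(q+1)\rho$. For $q=1$ the condition is $-\log(1-\rho)>2\rho$, that is, $\rho>0.7968\ldots$.
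\item \emph{Large schools.} Let $n=qm$ and $q/\log m\to\kappa\in(0,\infty)$. For $x>1$, a Poisson variable with mean $xq$ is below $q$ with probability $\exp(-(1+o(1))q(x-1-\log x))$. So $T^*/n$, and hence $R$, converges in probability to the root $x>1$ of $\kappa(x-1-\log x)=1$. Then $\zeta\to1/x$ and $\theta\to1$, and the improvable share converges to $1-1/x$. The transition from almost everyone to almost no one thus occurs at capacities of order $\log m$.
\end{enumerate}

\subsection{Scope and Interpretation}

Since $|Z|/n\approx p\approx1/R$ in $P_n$, Theorem~\ref{thm:main} implies that only $(1+o(1))n/\log^2n$ unimprovable students miss their first choice. Almost all unimprovable students therefore need no improvement. In contrast, almost all the students left in place by the worst efficient improvement could have been helped.

Some questions remain open. We determine the order of $u_{\max}$ but not its leading constant, and we do not say where a particular mechanism falls between $u_{\min}$ and $u_{\max}$. We have not optimized the power of $\log n$ in Theorem~\ref{thm:main}. Theorem~\ref{thm:general} does not cover excess demand when $q$ is of order $m$ or larger. All our results assume independent uniform preferences and priorities.

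\section{Conclusion}

In a balanced random market, DA's average rank determines the number of unimprovable students up to an error of $n^{1/2+o(1)}$, and all the other students belong to one component of the envy digraph. The number whom an efficient improvement fails to help ranges from $n/\log n$ to order $n/\sqrt{\log n}$. The choice among efficient improvements therefore matters for the number of students left behind, even though it does not affect the limiting share who gain.

\appendix
\section{Extension to Many-to-One and Unbalanced Markets}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Under \eqref{eq:range}, the claim follows from Proposition~\ref{prop:giant}, because $\eta$ is arbitrary and $\Psi_q\le1-\zeta$. Outside that range we show that $(T-n)/n\to0$ and $\lambda\to0$ in probability, with $\lambda$ evaluated at $t=T/m$. This suffices, since at most $T-n$ students have a nonempty list and $\Psi_q\le\lambda$.

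If $n<m/\log m$, each draw finds an empty school with probability at least $1-1/\log m$. So $\E(T^*-n)=o(n)$. Also $t\to0$ in probability, and $\lambda\le t/(1-e^{-t})-1$.

If $q>\log^2m$, fix $\delta\in(0,1)$. By Chernoff's bound, with high probability no school is drawn more than $q$ times in the first $(1-\delta)qm$ draws, and every school is drawn at least $q$ times in the first $(1+\delta)qm$. So $T=n$ if $n\le(1-\delta)qm$, and $T\le n(1+\delta)/(1-\delta)$ otherwise. In both cases $t\le(1+\delta)q$, which gives $\lambda\le\delta+o(1)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Put $Q=qm$, $k=n-Q\ge1$ and $h=\sum_sy_s$. All schools are full, and the $k$ unassigned students desire every school. As in \eqref{eq:density}, the density of $(\mu,y,\ell)$ is at most
\[
\prod_{i\text{ assigned}}\frac{\prod_{s\in\ell_i}(1-y_s)}{(m)_{d_i+1}}\cdot\prod_sqy_s^{q-1}\cdot e^{-kh}.
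\]
Summing the factor of student $i$ over her possible lists gives the expectation of $\prod(1-y_s)$, where the product is over the schools preceding $\mu_i$ in a uniform random order. This equals
\begin{equation}\label{eq:factor}
\int_0^1\prod_{s\ne\mu_i}(1-xy_s)\,dx\le\int_0^1e^{-x(h-1)}\,dx .
\end{equation}
It is at most $2e/(1+h)$, and at most $1/(h-1)$ when $h>1$. There are $(n)_Q/(q!)^m$ assignments $\mu$. The image of the measure $\prod_sy_s^{q-1}dy_s/(q-1)!$ under $y\mapsto h$ is at most $h^{Q-1}dh/(Q-1)!$. So we can bound probabilities by integrating the product of the students' factors against
\[
Q\binom nQh^{Q-1}e^{-kh}\,dh,\qquad 0\le h\le m .
\]

\emph{Step 1: cutoffs are low on average.} Fix $\eta\in(0,1)$. Using the bound $1/(h-1)$ and $\binom nQ\le(Q+1)^k$, we obtain
\[
\Pr(h\ge\eta m)\le\frac Q\eta\,e^{2q/\eta}\big((Q+1)e^{-\eta m}\big)^k .
\]
This tends to zero because $q=o(m)$.

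\emph{Step 2: every large group envies every other.} Fix $\delta\in(0,1/2)$ and $\eta<\delta$. Suppose that $h<\eta m$, and that a set $I_0$ of at least $\delta Q$ assigned students desires no school in a set $S_1$ of at least $\delta m$ schools. A student in $I_0$ prefers her school to every other school in $S_1$. So her factor \eqref{eq:factor} can be replaced by
\[
\frac1{\delta m}\le\frac\eta\delta\cdot\frac{2e}{1+h}.
\]
Given $\mu$, there are at most $2^{Q+m}\le4^Q$ pairs $(I_0,S_1)$. The probability of this event is thus at most
\[
(8e)^Q\Big(\frac\eta\delta\Big)^{\delta Q}\cdot Q\binom nQ\int_0^m\frac{h^{Q-1}e^{-kh}}{(1+h)^Q}\,dh .
\]
If $k\le Q$, the binomial coefficient is at most $4^Q$ and the integral is at most $m$. If $k>Q$, the integral is at most $(Q-1)!/k^Q$, and $(n)_Q\le(2k)^Q$. In both cases the whole expression is at most $Qm(32e)^Q(\eta/\delta)^{\delta Q}$. This tends to zero once $\eta$ is small enough.

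We finish with the cut argument of \citet{ozaz24}. Suppose that every SCC has fewer than $(1-2\delta)Q$ students. A topological order of the SCCs then splits the assigned students into sets $I_0$ and $I_1$, each of size at least $\delta Q$, with no edge from $I_0$ to $I_1$. The students in $I_1$ attend at least $\delta m$ schools, and nobody in $I_0$ desires any of them. By Steps 1 and 2 this has probability $o(1)$. Since $\delta$ is arbitrary and only the $Q$ assigned students can be improvable, the claim follows.
\end{proof}

\end{document}
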